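\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hh}{\mathrm H}
\newcommand{\Fm}[3]{\operatorname{m}_{#1}(#2\leadsto #3)}
\DeclareMathOperator{\mult}{m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Minh}{Minh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ehk}{e_{HK}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
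\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Frobenius splitting signatures exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over any F-finite ring, the normalized multiplicity of a finitely generated module $N$ as a direct summand of $F^e_*M$ converges, with an error of the optimal order $p^{-e}$. Over a complete local ring the limit satisfies a rank formula, and the indecomposable F-contributors are exactly the indecomposable strongly F-regular modules. This proves five conjectures of Mukhopadhyay and Smirnov. We also answer their two remaining questions: we determine when a module has a Frobenius limit, and for each $p\geq 7$ we construct a module whose F-decomposition matrix has convergence radius $1/(p-1)$.
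\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about singularities in characteristic $p>0$ comes from decomposing the Frobenius pushforwards $F^e_*M$ of a module into direct summands. For finitely generated modules $M$ and $N\neq0$ over an F-finite ring $R$, let $\Fm eMN$ be the largest $n$ such that $N^{\oplus n}$ is a summand of $F^e_*M$. The natural normalization of this number uses
\[
\alpha(\p)=\log_p[\kappa(\p):\kappa(\p)^p],\qquad \delta(N)=\max\{\alpha(\p)\mid \p\in\Supp(N)\}.
\]
If $R$ is local with perfect residue field, then $\delta(N)=\dim(N)$.

Smith and Van den Bergh \cite{SVdB} were the first to study the limit of the normalized multiplicities. For $N=R$ it is the F-signature of Huneke and Leuschke \cite{HL}. It exists by a theorem of Tucker \cite{Tuc}, and it detects strong F-regularity by a theorem of Aberbach and Leuschke \cite{AL}. For other $N$, convergence was established under finite F-representation type (FFRT) \cite{SVdB,Yao} and for quotient singularities \cite{HS,HK}. Smirnov and Tucker \cite{ST} recently proved convergence when split surjections are replaced by arbitrary surjections, and they list the split case as open.

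The strongest results so far are those of Mukhopadhyay and Smirnov \cite{MS}. Using Markov chains, they prove that the normalized multiplicities are always Ces\`aro summable. They obtain convergence when $N$ has period one, when $M$ has finitely many F-contributors, when $\dim(R)\leq2$, and when $R$ has a module-finite strongly F-regular extension. We recall two of their notions.

\begin{definition}[\cite{MS}, cf.\ \cite{Yao}]
A module $X$ is an \emph{F-contributor at} $\p\in\Ass(X)$ if $\limsup_e p^{-e\alpha(\p)}\Fm eXX>0$, and an \emph{F-contributor} if this holds with $\delta(X)$ in place of $\alpha(\p)$. It is \emph{strongly F-regular} if, for every $c$ outside the minimal primes of $X$, there are $e\geq1$ and $\theta\colon X\to F^e_*X$ such that $F^e_*c\circ\theta$ is a split injection.
\end{definition}

Our main result removes all of the extra hypotheses. Write $h^0_\p(M)=\len(\Hh^0_\p(M)_\p)$.

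\begin{theoremx}\label{A}
\textup{(cf.\ Theorems \ref{th:uniform} and \ref{th:positive})}
Let $R$ be an F-finite complete local ring, $M$ a finitely generated $R$-module, $\p$ a prime ideal, and $\delta=\alpha(\p)$. There is a constant $C$, depending only on $M$ and $\p$, with the following property. For every indecomposable module $X$ with $\p\in\Ass(X)$, the limit $s_\p(X)=\lim_e p^{-e\delta}\Fm e{R/\p}X$ exists and
\[
\bigl|\Fm eMX-h^0_\p(M)\,s_\p(X)\,p^{e\delta}\bigr|\leq C\,p^{e(\delta-1)}\quad\text{for all }e\geq1.
\]
Moreover, $s_\p(X)>0$ if and only if $X$ is strongly F-regular.
\end{theoremx}

The exponent in the error term cannot be lowered (Example \ref{eg:sharp}). Since the estimate does not depend on $X$, it passes to rings which are not local and to modules which are not indecomposable.

\begin{theoremx}\label{B}
Let $R$ be any F-finite ring, let $M$ and $N\neq0$ be finitely generated $R$-modules, and let $\delta=\delta(N)$. The limit $\sigma(P)=\lim_ep^{-e\delta}\Fm e{M_P}{N_P}$ exists and is a lower semicontinuous function of $P\in\Supp(N)$. Furthermore,
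\[
\Fm eMN=(\min\sigma)\,p^{e\delta}+O(p^{e(\delta-1)}).
\]
\end{theoremx}

For $N=R$, these statements go back to Polstra \cite{Pol} and De Stefani--Polstra--Yao \cite{DPY}.

Theorems \ref{A} and \ref{B} lead to Conjectures 8.1--8.5 of \cite{MS}: the universality of F-contributors, the rank formula, the total rank formula, geometric ergodicity, and the absence of null recurrence. See Corollary \ref{cor:conj}.

The proof of convergence does not use Markov chains. It rests on one observation (Lemma \ref{le:key}): if an endomorphism $t$ of $A$ factors through $B$, then the multiplicity of an indecomposable module in $A$ exceeds that in $B$ by at most the number of generators of $\coker(t)$. This replaces the bounds on submodules of Ext modules used in \cite[Section 7]{MS}, which confine that argument to dimension two. Once it is available, we can follow the strategy of Monsky \cite{Mon}, Tucker \cite{Tuc} and Polstra--Tucker \cite{PT}.

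The last section of \cite{MS} also poses two questions. The first concerns the Frobenius limit of Hashimoto and Symonds \cite{HS}. Let $\Theta(R)$ be the real vector space with basis the classes $[X]$ of indecomposable modules, with the norm $\|\sum c_X[X]\|=\sum|c_X|\mu(X)$, where $\mu$ is the minimal number of generators. Let $\cS_\p$ be the set of classes of indecomposable strongly F-regular modules with annihilator $\p$.

\begin{theoremx}\label{C}
Let $R$ be an F-finite complete local ring and $M$ a finitely generated module with $\dim(M)=\dim(R)$. The sequence $p^{-e\delta(R)}[F^e_*M]$ converges in the completion of $\Theta(R)$ if and only if $\cS_\p\neq\emptyset$ for every $\p\in\Minh(M)$. In that case its limit is
\[
\sum_{\p\in\Minh(M)}\len(M_\p)\sum_{X\in\cS_\p}s_\p(X)[X].
\]
\end{theoremx}

The second question concerns the \emph{F-decomposition matrix} of $M$. Its entries are the numbers $\Fm1XY$, where $X$ and $Y$ run through the indecomposable summands of the modules $F^e_*M$, $e\geq1$. Its \emph{convergence radius} is the reciprocal of
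\[
\lambda(M)=\sup_{X,Y}\ \limsup_{e\to\infty}\Fm eXY^{1/e}.
\]
By Theorem \ref{A}, either $\lambda(M)=p^{\delta(M)}$ or $\lambda(M)\leq p^{\delta(M)-1}$. Question 8.8 of \cite{MS} asks whether a finite convergence radius is always a power of $p$. It is not.

\begin{theoremx}\label{D}
Let $k$ be an algebraically closed field of characteristic $p\geq7$. There is a four-dimensional complete local domain $R$ with residue field $k$ and an ideal $M\subseteq R$ such that $\lambda(M)=p-1$.
\end{theoremx}

\subsection*{Organization of the material}
Section \ref{se:key} contains the basic inequality. Section \ref{se:exist} proves convergence and Theorem \ref{B}. Section \ref{se:sfr} completes the proof of Theorem \ref{A} and deduces the conjectures and Theorem \ref{C}. Section \ref{se:radius}, which is independent of the others, proves Theorem \ref{D}. Section \ref{se:questions} lists what remains open.

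\section{Splitting along an endomorphism}\label{se:key}

\noindent\textbf{Notation and conventions.}
Base rings are commutative, noetherian and F-finite, and modules over them are finitely generated. We set $\delta(0)=-\infty$. For $c\in R$, we write $F^e_*c$ for the endomorphism of $F^e_*M$ induced by multiplication by $c$ on $M$. The functor $F^e_*$ is exact and commutes with localization, completion and $\Hh^0_\fa$. By Kunz \cite[Proposition 2.3]{Kun}, $\alpha(\p)=\alpha(\q)+\dim(R_\q/\p R_\q)$ whenever $\p\subseteq\q$.

Let $\mult(A,N)$ be the largest $n$ such that $N^{\oplus n}$ is a summand of $A$. Over a complete local ring, indecomposable modules have local endomorphism rings and the Krull--Remak--Schmidt (KRS) theorem holds. If $R$ is local and $\widehat N\cong\bigoplus X_i^{\oplus a_i}$ with the $X_i$ indecomposable and pairwise nonisomorphic, then
\begin{equation}\label{eq:min}
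\mult(A,N)=\mult(\widehat A,\widehat N)=\min_i\bigl\lfloor \mult(\widehat A,X_i)/a_i\bigr\rfloor;
\end{equation}
see \cite[Chapter 1]{LW}.

\begin{lemma}\label{le:key}
Let $(R,\m,k)$ be a complete local ring, $X$ an indecomposable module, and $\fa$ an ideal with $\Hh^0_\fa(X)\neq0$. Let $t$ be an endomorphism of a module $A$. Then there is a map $\theta\colon X^{\oplus n}\to A$ such that $t\theta$ is a split injection and
\[
n\geq \mult(A,X)-\mu\bigl(\coker\Hh^0_\fa(t)\bigr).
\]
\end{lemma}

\begin{proof}
Let $D$ be the residue division ring of $\End(X)$. The maps $X\to A$ which are not split injections form a submodule $J\subseteq\Hom(X,A)$ that is stable under $\End(X)$ and $\End(A)$. Put $S=\Hom(X,A)/J$. Decomposing $A$ into indecomposables shows two things: $S$ is a $D$-vector space of dimension $\mult(A,X)$, and maps with $D$-independent classes in $S$ assemble into a split injection. So we may take for $n$ the rank of $t$ on $S$, and it suffices to bound $\dim_k S/tS$.

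Put $\overline A=\Hh^0_\fa(A)/\m\Hh^0_\fa(A)$, and fix $x\in\Hh^0_\fa(X)\setminus\m\Hh^0_\fa(X)$. Consider the evaluation map
\[
\Hom(X,A)\to\overline A,\qquad f\mapsto f(x).
\]
It commutes with $t$. A split injection stays split after applying $\Hh^0_\fa$ and reducing modulo $\m$, so the kernel of this map lies in $J$. Hence its image $V\subseteq\overline A$ surjects onto $S$, compatibly with $t$. The kernel and cokernel of an endomorphism of a finite-dimensional space have the same dimension. Therefore
\[
\dim_kS/tS\leq\dim_kV/tV=\dim_k\ker(t|_V)\leq\dim_k\ker(t|_{\overline A})=\dim_k\overline A/t\overline A.
\]
The last number is $\mu(\coker\Hh^0_\fa(t))$.
\end{proof}

For $X=R$ and $A=F^e_*R$, the space $S$ is the quotient by the F-splitting ideal of \cite{AE}. In general $S$ is not a quotient of $\overline A$, but it is enough that it is a subquotient.

We also need the following standard bound; cf.\ \cite{Pol,DPY}.

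\begin{lemma}\label{le:generators}
For a module $T$ over any F-finite ring, $\mu(F^e_*T)=O(p^{e\delta(T)})$.
\end{lemma}

\begin{proof}
We use induction on $\delta=\delta(T)$. Since $\mu$ is subadditive on short exact sequences, we may assume that $T=R/\q$ with $\q$ prime. There is an injection $T^{\oplus p^\delta}\to F_*T$ whose cokernel $T'$ has $\delta(T')\leq\delta-1$. Hence $\mu(F^{e+1}_*T)\leq p^\delta\mu(F^e_*T)+O(p^{e(\delta-1)})$. Divide by $p^{(e+1)\delta}$ and sum over $e$.
\end{proof}

\section{Existence of F-splitting signatures}\label{se:exist}

\subsection{A uniform estimate}
Let $R$ be any F-finite ring and $\fa$ a proper ideal. Put $\delta=\delta(R/\fa)$. Let $\Sigma$ be the set of primes $\p\supseteq\fa$ with $\alpha(\p)=\delta$. These are minimal over $\fa$, so $\Sigma$ is finite. Let $U$ be the complement of their union.

Call a pair $(P,X)$ \emph{admissible} if $P$ is a prime of $R$ and $X$ is an indecomposable $\widehat{R_P}$-module with $\Hh^0_\fa(X)\neq0$. We abbreviate $\Fm e{M\otimes_R\widehat{R_P}}X$ to $\Fm eMX$. In this subsection, all implied constants are independent of $e$ and of the admissible pair.

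\begin{lemma}\label{le:compare}
If $U^{-1}M\cong U^{-1}M'$, then $\Fm eMX=\Fm e{M'}X+O(p^{e(\delta-1)})$.
\end{lemma}

\begin{proof}
Clearing denominators gives maps $M\to M'\to M$ whose composition is multiplication by some $c\in U$. Put $H=\Hh^0_\fa(M)$. The support of $H/cH$ lies in $V(\fa)\setminus\Sigma$, so $\delta(H/cH)\leq\delta-1$.

Apply Lemma \ref{le:key} over $\widehat{R_P}$ to $t=F^e_*c$. Since $t$ factors through $F^e_*M'$, we get
\[
\Fm e{M'}X\geq\Fm eMX-\mu_R\bigl(F^e_*(H/cH)\bigr).
\]
Now use Lemma \ref{le:generators}, and then exchange $M$ and $M'$.
\end{proof}

\begin{theorem}\label{th:uniform}
For $\p\in\Sigma$ and an admissible pair $(P,X)$, the limit $s_\p(X)=\lim_ep^{-e\delta}\Fm e{R/\p}X$ exists. For every $R$-module $M$,
\[
\Fm eMX=p^{e\delta}\sum_{\p\in\Sigma}h^0_\p(M)\,s_\p(X)+O(p^{e(\delta-1)}).
\]
\end{theorem}

\begin{proof}
For $\p\in\Sigma$ we have $U^{-1}(R/\p)=\kappa(\p)$. So Lemma \ref{le:compare} applies to $F_*(R/\p)$ and $(R/\p)^{\oplus p^\delta}$, and gives
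\[
\Fm{e+1}{R/\p}X=p^\delta\Fm e{R/\p}X+O(p^{e(\delta-1)}).
\]
Summing a geometric series proves the theorem for $M=R/\p$. It also shows that $s_\p(X)$ is bounded independently of $(P,X)$.

For general $M$, put $H=\Hh^0_\fa(M)$. By the Artin--Rees lemma, $H\to M/\fa^nM$ is injective for some $n$. Choose $e_0$ so that $\sqrt\fa$ annihilates $F^{e_0}_*(M/\fa^nM)$. After inverting $U$, this module becomes a module over the product of fields $\prod_{\p\in\Sigma}\kappa(\p)$, so its submodule $U^{-1}F^{e_0}_*H$ splits off. Hence $U^{-1}F^{e_0}_*H$ also splits off from $U^{-1}F^{e_0}_*M$. Comparing lengths, we see that $F^{e_0}_*M$ and
\[
F^{e_0}_*(M/H)\ \oplus\ \bigoplus_{\p\in\Sigma}(R/\p)^{\oplus h^0_\p(M)p^{e_0\delta}}
\]
become isomorphic after inverting $U$.

We have $\Fm e{M/H}X=0$ for all $e$, because $\Hh^0_\fa(M/H)=0$ and $\Hh^0_\fa(X)\neq0$. Lemma \ref{le:compare} and the first paragraph now give the formula for $e>e_0$. The remaining values of $e$ are covered by the bound $\Fm eMX\leq\mu_R(F^e_*M)$.
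\end{proof}

Taking $\fa=\p$ proves the estimate in Theorem \ref{A}.

\begin{example}\label{eg:sharp}
Let $k$ be perfect, $R=k[[x,y,z_2,\dots,z_d]]/(xy)$ and $q=p^e$. Sorting monomials by their exponents modulo $q$ gives
\[
F^e_*R\cong R^{\oplus q^{d-1}}\oplus(R/x)^{\oplus(q^d-q^{d-1})}\oplus(R/y)^{\oplus(q^d-q^{d-1})}.
\]
So the error in Theorem \ref{A} has order exactly $q^{d-1}$, both for the F-contributor $R/x$ and for the module $R$, which is not an F-contributor.
\end{example}

\subsection{Beyond the Krull--Remak--Schmidt condition}
We use Baidya's extension of Serre's splitting theorem \cite{Bai}, in the following form. If $A$ and $N$ are finitely generated modules over a noetherian ring and $\mult(A_P,N_P)\geq n+\dim(N)$ for all $P\in\Supp(N)$, then $\mult(A,N)\geq n$.

\begin{proof}[Proof of Theorem \ref{B}]
Take $\fa=\Ann(N)$. For $P\in\Supp(N)$, every indecomposable summand $X_i$ of $\widehat{N_P}$ gives an admissible pair. By Theorem \ref{th:uniform} and \eqref{eq:min},
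\[
\Fm e{M_P}{N_P}=\sigma(P)p^{e\delta}+O(p^{e(\delta-1)})
\]
for some $\sigma(P)$, uniformly in $P$. Here the rounding in \eqref{eq:min} is absorbed by the error term if $\delta\geq1$. If $\delta=0$, the integers $\Fm eM{X_i}$ are constant beyond a value of $e$ that does not depend on $P$, and the same estimate holds.

A splitting over $R_P$ extends to a neighborhood of $P$, so $P\mapsto\Fm e{M_P}{N_P}$ is lower semicontinuous on $\Supp(N)$. By uniform convergence, $\sigma$ is lower semicontinuous. It attains its minimum because $\Supp(N)$ is quasi-compact. Finally, Baidya's theorem gives
\[
0\leq\min_P\Fm e{M_P}{N_P}-\Fm eMN\leq\dim(N)\leq\delta.\qedhere
\]
\end{proof}

\section{F-contributors and strongly F-regular modules}\label{se:sfr}

\subsection{Positivity}
The next result completes the proof of Theorem \ref{A}. The implication (4)$\Rightarrow$(2) adapts an argument of Polstra and Tucker \cite{PT} for the positivity of the F-signature.

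\begin{theorem}\label{th:positive}
Let $R$ be a complete local ring, $X$ an indecomposable module, $\p\in\Ass(X)$, and $\delta=\alpha(\p)$. The following are equivalent:
\begin{enumerate}
\item $s_\p(X)>0$;
\item $X$ is an F-contributor at $\p$;
\item $\sum_ep^{-e\delta}\Fm eXX$ diverges;
\item $X$ is strongly F-regular.
\end{enumerate}
If they hold, then $X$ is a torsion-free $R/\p$-module.
\end{theorem}

\begin{proof}
Since $h^0_\p(X)>0$, the first three conditions are equivalent by Theorem \ref{th:uniform}.

Assume (1). Then $X$ is a summand of some $F^e_*(R/\p)$, so it is a torsion-free $R/\p$-module. Let $c\notin\p$. By Lemma \ref{le:generators}, $\mu(F^e_*(X/cX))=O(p^{e(\delta-1)})$, which is smaller than $\Fm eXX$ for large $e$. Lemma \ref{le:key}, with $\fa=0$ and $t=F^e_*c$, gives (4).

Assume (4). We first show that $X$ is a torsion-free $R/\p$-module; cf.\ \cite[Theorem 6.7]{MS}. Suppose that $\q_1\neq\q_2$ are associated to $X$, and choose $l$ with $\q_i^l\Hh^0_{\q_i}(X)=0$ for $i=1,2$. By prime avoidance, some $c_1+c_2$ with $c_i\in\q_i^l$ lies outside all minimal primes of $X$. Then there are $e$, $\theta$ and $\pi$ with
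\[
\mathrm{Id}_X=\pi\circ F^e_*c_1\circ\theta+\pi\circ F^e_*c_2\circ\theta.
\]
The $i$th term kills $\Hh^0_{\q_i}(X)\neq0$, so neither term is a unit. This contradicts the fact that $\End(X)$ is local. Thus $\Ass(X)=\{\p\}$. Since $X$ is a summand of $F^e_*X$ for arbitrarily large $e$, we also have $\p X=0$.

Put $n=p^\delta$, and choose an injection $\phi\colon X^{\oplus n}\to F_*X$ whose cokernel is killed by some $c\notin\p$. Define injections $\Phi_e\colon X^{\oplus n^e}\to F^e_*X$ by
\[
\Phi_1=\phi,\qquad\Phi_{e+1}=F_*\Phi_e\circ\phi^{\oplus n^e}.
\]
The cokernel of $\Phi_{e+1}$ is an extension of $F_*\coker(\Phi_e)$ by a sum of copies of $\coker(\phi)$. If $c^2$ kills $\coker(\Phi_e)$, then $c$ kills $F_*\coker(\Phi_e)$. By induction, $c^2$ kills $\coker(\Phi_e)$ for all $e$. So there are maps $\Psi_e$ with $\Psi_e\Phi_e=c^2$.

Choose $\theta\colon X\to F^{e_0}_*X$ such that $F^{e_0}_*c^2\circ\theta$ splits. Then $F^{e_0}_*\Phi_e\circ\theta^{\oplus n^e}$ is a split injection. Hence $\Fm{e+e_0}XX\geq p^{e\delta}$ for all $e$, which gives (2).
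\end{proof}

\subsection{Rank formula and total rank formula}
The following is a form of the total rank formula. It can also be derived from Theorem \ref{A} and \cite[Proposition 3.57]{MS}.

\begin{corollary}\label{cor:total}
Let $R$ be a complete local ring. If $\cS_\p\neq\emptyset$, then
\[
\sum_{X\in\cS_\p}s_\p(X)\rank_{R/\p}(X)=1.
\]
\end{corollary}

\begin{proof}
Let $X\in\cS_\p$. Every indecomposable summand $Y$ of $F^e_*X$ lies in $\cS_\p$, by Theorem \ref{A} and the inequality $\Fm{e+e'}XY\geq\Fm{e'}XX$. So the matrices
\[
T_e(X,Y)=\frac{\Fm eXY\rank(Y)}{p^{e\alpha(\p)}\rank(X)}
\]
are stochastic on $\cS_\p$. They satisfy $T_{e+e'}=T_eT_{e'}$ and $T_e(X,Y)\to\pi(Y):=s_\p(Y)\rank(Y)$.

Fatou's lemma gives $\sum_Y\pi(Y)\leq1$ and $\pi T_e\leq\pi$. Both sides of the last inequality have the same finite sum, so $\pi T_e=\pi$. Letting $e\to\infty$ and using dominated convergence gives $\pi(Y)=\pi(Y)\sum_X\pi(X)$. Since $\pi(Y)>0$, the sum equals $1$.
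\end{proof}

The conjectures in \cite{MS} are stated for local rings that satisfy KRS and need not be complete. We prove them in that generality.

\begin{corollary}\label{cor:conj}
Let $(R,\m,k)$ be a local ring satisfying KRS, $M$ a module, and $X$ an indecomposable F-contributor.
\begin{enumerate}
\item $X$ is strongly F-regular, and $\p=\Ann(X)$ is prime.
\item There is $s>0$, depending only on $X$, such that
\[
\Fm eMX=h^0_\p(M)\,s\,p^{e\delta(X)}+O(p^{e(\delta(X)-1)}).
\]
\end{enumerate}
Moreover, Conjectures 8.1--8.5 of \cite{MS} hold for $R$, with the rate $p^{\delta(M)-1}$ in Conjecture 8.4.
\end{corollary}

\begin{proof}
Write $\widehat X\cong\bigoplus X_i^{\oplus a_i}$ as in \eqref{eq:min}. Let $c$ lie outside the minimal primes of $X$. By Lemma \ref{le:generators}, there is $e\geq1$ with $\Fm eXX>\mu(F^e_*(X/cX))$. Lemma \ref{le:key} then gives maps $\theta_i\colon X_i^{\oplus a_i}\to F^e_*\widehat X$ such that $F^e_*c\circ\theta_i$ splits. The $X_i$ are pairwise nonisomorphic, so $F^e_*c\circ\theta$ splits for $\theta=(\theta_i)_i$.

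Approximate $\theta$ and a retraction modulo $\m$ by maps defined over $R$. Nakayama's lemma shows that $X$ is strongly F-regular. An indecomposable strongly F-regular module has prime annihilator by \cite[Theorem 6.7]{MS}. This proves (1).

Part (2) follows from \eqref{eq:min} and Theorem \ref{th:uniform} with $\fa=\p$, where $s=\min_is_\p(X_i)/a_i$. (If $\delta(X)=0$, then $X\cong k$ and no rounding occurs.) Taking $M=X$ shows that $s>0$.

Parts (1) and (2) contain Conjectures 8.1 and 8.2. The rank formula towards an F-contributor implies the total rank formula \cite[Proposition 3.57]{MS}, which gives Conjecture 8.3. Every summand $Y$ of $F^e_*M$ has $\delta(Y)\leq\delta(M)$, so Theorem \ref{B} gives Conjecture 8.4. It also shows that the series $\sum_ep^{-e\delta(M)}\Fm eYY$ converges unless its terms have a positive limit. This is Conjecture 8.5.
\end{proof}

\subsection{Frobenius limits}
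We use Scheff\'e's lemma: a nonnegative sequence in a weighted $\ell^1$-space that converges coordinatewise converges in norm if and only if the norms converge to the norm of the limit.

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{A}, the sequence converges coordinatewise to the sum $\Phi$ in the statement. By \cite{Mon}, its norms converge to
\[
\ehk(M)=\sum_{\p\in\Minh(M)}\len(M_\p)\ehk(R/\p).
\]

Suppose that $X\in\cS_\p$. By Corollary \ref{cor:total} and Scheff\'e's lemma, $p^{-e\delta(R)}[F^e_*X]$ converges in the norm weighted by ranks. The modules $Y\in\cS_\p$ are maximal Cohen--Macaulay over $R/\p$ (\cite{Yao}, \cite[Corollary 3.41]{MS}). Hence $\mu(Y)\leq\mathrm e(R/\p)\rank(Y)$, where $\mathrm e$ is the Hilbert--Samuel multiplicity. So the sequence also converges in the norm weighted by $\mu$, and
\[
\sum_{Y\in\cS_\p}s_\p(Y)\mu(Y)=\ehk(X)/\rank(X)=\ehk(R/\p).
\]
It follows that $\|\Phi\|=\ehk(M)$ exactly when every $\cS_\p$ is nonempty. Apply Scheff\'e's lemma once more.
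\end{proof}

In \cite{MS}, a module $M$ is called \emph{essentially FFRT} if its set of indecomposable F-contributors is finite and nonempty. For $\dim(M)=\dim(R)$, this set is $\bigcup_{\p\in\Minh(M)}\cS_\p$. Question 8.7 there asks whether this property is equivalent to the existence of a Frobenius limit in $\Theta(R)$ itself. By Theorem \ref{C}, the answer is yes when $\Minh(M)$ is a single prime, for instance when $R$ is a domain. In general the answer is no.

\begin{example}
Let $k$ be algebraically closed and $M=R=k[[x,y,z]]/(xf)$, where $f$ defines a smooth plane quartic. Then $\cS_{(x)}=\{R/x\}$. On the other hand $\cS_{(f)}=\emptyset$, because each $F^e_*(R/f)$ is multiplicity free \cite[Example 3.62]{MS}. So $R$ is essentially FFRT but has no Frobenius limit.
\end{example}

\section{A convergence radius that is not a power of $p$}\label{se:radius}

In this section $k$ is algebraically closed of characteristic $p\geq7$. Our ring combines the Fourier expansions at a Hilbert modular cusp \cite{vdG} with a polyhedral divisor on $\mathbb P^1$ \cite{AH}. The cusp forces the summands of $F^e_*M$ to come from differential operators on $\mathbb P^1$, and the divisor leaves very few such operators. Growth rates that are not powers of $p$ were found earlier in the lower order terms of Hilbert--Kunz functions \cite{HM}.

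\subsection{The ring and the module}
Consider the plane of real sequences $w=(w_j)_{j\in\ZZ}$ satisfying
\begin{equation}\label{eq:rec}
w_{j-1}+w_{j+1}=(p+1)w_j.
\end{equation}
Let $\gamma$ be the shift $(\gamma w)_j=w_{j+1}$. Its eigenvalues are positive and irrational. Let $\Lambda$ be the lattice of integer sequences, and let $\Omega$ be the coset of $\Lambda$ formed by the sequences with entries in $\frac2{p-1}+\ZZ$. Let $\cC$ be the cone of nonnegative sequences, and put $\psi(w)=\inf_jw_j$.

We use the following elementary facts. A nonzero rational sequence has $|w_j|\to\infty$ as $j\to\pm\infty$, so a rational sequence that is bounded below lies in $\cC$. The sets $\{w\in\cC\mid w_0\leq n\}$ are bounded. Nonzero sequences in $\cC$ are positive and convex, and $\psi(w)=w_0$ if and only if $w_0\leq w_1\leq pw_0$.

On $\mathbb P^1$ with coordinate $x$, let $D_1$ and $D_2$ be the zero divisors of
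\[
f_1=1-x^{p-1},\qquad f_2=1+x^{p-1}.
\]
Let $D_3$ be a reduced divisor of degree $2p+7$ disjoint from $D_1$, $D_2$ and $\infty$. For $0\leq n\in\frac1{p-1}\ZZ$ and $a\in\ZZ$, put
\begin{gather*}
\cD(n,a)=\min(0,a)D_1+\min(0,\lfloor n\rfloor-a)D_2+(p-1)nD_3,\\
B_n=\bigoplus_{-(p-1)n\leq a\leq pn}H^0(\mathbb P^1,\cD(n,a))\,t^a\ \subseteq\ K:=k(x,t).
\end{gather*}
All divisors that occur in $B_n$ have degree at least $(p-1)n$. We have $B_0=k$, $1\in B_n$ and $B_nB_{n'}\subseteq B_{n+n'}$. In particular, the $B_n$ increase with $n$.

Define
\[
R=\Bigl\{\sum_{w\in\Lambda\cap\cC}c_w\chi^w\ \Bigm|\ c_{\gamma w}=c_w\in B_{\psi(w)}\Bigr\},
\]
and define $M$ in the same way with $\Omega$ in place of $\Lambda$. Since $\psi$ is superadditive, $R$ is a ring of formal series and $M$ is an $R$-module.

\begin{lemma}
$R$ is a noetherian complete local domain with residue field $k$ and $\dim(R)\leq4$. The module $M$ is isomorphic to a nonzero ideal.
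\end{lemma}

\begin{proof}
Filter $R$ by the least value of $w_0$ on the support of a series. It is complete for this filtration. A leading form of order $n$ has one coefficient in $B_n$ for each $w_1\in[n,pn]$. The only condition on these coefficients is that the first equals the last.

So the associated graded ring is the Segre product of $B=\bigoplus_{n\in\mathbb N}B_n$ and a ring $G$. Here $G_n$ consists of the binary forms of degree $(p-1)n$ whose two extreme coefficients agree. The ring $G$ is finitely generated, since the full Veronese ring is finite over it.

The ring $B$ is generated by $B_1$. Indeed, write $a$ as a sum of $n$ integers $a_i\in\{\lfloor a/n\rfloor,\lceil a/n\rceil\}$. Then $\cD(n,a)=\sum\cD(1,a_i)$, and multiplication of sections is surjective for divisors of nonnegative degree on $\mathbb P^1$.

Hence the associated graded ring is a finitely generated domain with Hilbert function $O(n^3)$. This proves the first claim. For $0\neq y\in M$, multiplication by $y^{p-2}$ embeds $M$ in $R$.
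\end{proof}

\subsection{Summands of $F^e_*M$}
Fix $q=p^e$, and view $F^e_*M$ as the $R^q$-module $M$. For $a\in\ZZ/q$, put $K_a=t^ak(x,t^q)$. For an orbit $O$ of $\gamma$ on $\Omega/q\Lambda$, let $M_{O,a}$ consist of the elements of $M$ with exponents in $O$ and coefficients in $K_a$. Then
\[
F^e_*M=\bigoplus_{O,a}M_{O,a}.
\]

For a class $u\in\Omega/q\Lambda$ and $w\in u$, let $u_j,b_j\in\ZZ/q$ be the residues of $(p-1)w_j$ and $\lfloor w_j\rfloor$. The map $u\mapsto(u_j)_j$ identifies $\Omega/q\Lambda$ with $\Lambda/q\Lambda$, and $(p-1)b_j=u_j-2$.

For $P\in\mathbb P^1$, let $z$ denote a uniformizer at $P$. Choose $u\in O$. Let $\cE_{O,a}$ be the algebra of $k(x^q)$-linear endomorphisms of $k(x)$ which preserve $\cO_P$ for all $P\notin D_3$ and also preserve, for every $j$,
\begin{equation}\label{eq:lattices}
z^{-a}\cO_P\ \ (P\in D_1),\qquad z^{a-b_j}\cO_P\ \ (P\in D_2),\qquad z^{-u_j}\cO_P\ \ (P\in D_3).
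\end{equation}
This algebra acts on $K_a$ by $\theta(gt^{a'})=\theta(g)t^{a'}$. It acts on $M_{O,a}$ coefficientwise.

Step 2 of the next proof is a version of the Koecher principle \cite{vdG}.

\begin{proposition}\label{pr:summands}
We have $\dim(R)=4$. If $\theta\in\cE_{O,a}$ is a primitive idempotent, then $\theta M_{O,a}$ is indecomposable of rank $|O|\cdot\rank_{k(x^q)}(\theta)$.
\end{proposition}

\begin{proof}
\emph{Step 1: extending endomorphisms.}
Let $L$ be the ring of series with exponents in $q\Lambda$ and coefficients in $K^q$ which have, for each $n$, only finitely many terms with $w_0\leq n$. Define $L_{O,a}$ in the same way, with exponents in $O$ and coefficients in $K_a$. It is a free $L$-module of rank $q|O|$. We have $R^q\subseteq L$ and $M_{O,a}\subseteq L_{O,a}$.

Write $\vartheta_w=\sum_{i\in\ZZ}\chi^{\gamma^iw}$. For each $u\in O$, choose $w\in u$ with $w_0<w_1<pw_0$, and with $w_0$ so large that $B_{w_0}$ contains a $K^q$-basis of $K_a$. For $c$ in this basis, $c\vartheta_w$ lies in $M_{O,a}$. It equals $c\chi^w$ plus terms with larger $w_0$. So these elements form an $L$-basis of $L_{O,a}$, and $M_{O,a}$ has rank at least $q|O|$.

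These lower bounds add up to $q^4$, while $F^e_*M$ has rank $q^{\dim(R)}\leq q^4$. So all the bounds are equalities, and the chosen elements span $M_{O,a}$ generically. This gives the assertions about dimension and rank. It also shows that every endomorphism $\eta$ of $M_{O,a}$ extends uniquely to an $L$-linear endomorphism of $L_{O,a}$. Write
\[
\eta(c\chi^w)=\sum_{v\in\Lambda}\eta_{v,u}(c)\chi^{w+v}\qquad(w\in u\in O).
\]
The maps $\eta_{v,u}\colon K_a\to K_a$ are $K^q$-linear. For each $n$, only finitely many of them with $v_0\leq n$ are nonzero.

\emph{Step 2: $\eta_{\gamma v,\gamma u}=\eta_{v,u}$.}
Fix $v$, $u$ and $c\in K_a\cap\bigcup_nB_n$. Let $w$ vary in $u$ so that $w_0\to+\infty$ and $w_1-w_0$ is constant. Then $c\vartheta_w\in M_{O,a}$ eventually, and $w_i-w_0\to\infty$ uniformly in $i\neq0,1$. The coefficient of $\chi^{w'}$ in $\eta(c\vartheta_w)$ is
\begin{equation}\label{eq:coeff}
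\sum_i\eta_{w'-\gamma^iw,\,\gamma^iu}(c).
\end{equation}

Take $w'=w+v$. For $i\neq0,1$, the $0$th entry of $w'-\gamma^iw$ tends uniformly to $-\infty$. For $i=1$, this entry is constant and the next one tends to $-\infty$. So eventually only the term $i=0$ survives, and the sum is $\eta_{v,u}(c)$.

For $w'=\gamma(w+v)$, the same reasoning leaves only the term $i=1$, which is $\eta_{\gamma v,\gamma u}(c)$. The two coefficients are equal because $\eta(c\vartheta_w)$ is $\gamma$-invariant. Such elements $c$ span $K_a$, so the claim follows.

\emph{Step 3: the constant term.}
If $\eta_{v,u}\neq0$, then the entries of $v$ are bounded below by Step 2. So either $v=0$ or $\psi(v)\geq1$. Moreover, $\overline\eta=\eta_{0,u}$ does not depend on $u$. Thus $\eta\mapsto\overline\eta$ is a ring homomorphism. Its kernel contains no nonzero idempotent, since elements of the kernel raise the least value of $w_0$.

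We claim that $\overline\eta\in\cE_{O,a}$. Taking $w'=w$ in \eqref{eq:coeff} shows that $\overline\eta$ preserves $B_n\cap K_a$ whenever $n=\psi(w)$ with $w\in\cC$ in a class of $O$. For each $j$, there are arbitrarily large such $n$ with $(p-1)n\equiv u_j$ and $\lfloor n\rfloor\equiv b_j$ modulo $q$. For large $n$, each sheaf $F^e_*\cO(\cD(n,a'))$ that contributes to $B_n$ is globally generated.

It follows that $\overline\eta$ is a finite sum $\sum_it^{qi}\overline\eta_i$, where the $\overline\eta_i$ are $k(x^q)$-linear endomorphisms of $k(x)$. Applying $\overline\eta$ to the largest and the smallest exponents $a'\equiv a$ that occur in $B_n$ shows that $\overline\eta_i=0$ for $i\neq0$. So $\overline\eta$ preserves the sheaves $\cO(\cD(n,a'))$. Choosing $a'<0$, $0\leq a'\leq n$ and $a'>n$ gives all the conditions that define $\cE_{O,a}$.

We have now a homomorphism $\End(M_{O,a})\to\cE_{O,a}$ which is the identity on $\cE_{O,a}$ and kills no nonzero idempotent. Hence primitive idempotents of $\cE_{O,a}$ remain primitive in $\End(M_{O,a})$.
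\end{proof}

\subsection{Differential operators on the line}
Let $\partial^{[l]}$ be the divided power derivative, so that $\partial^{[l]}x^n=\binom nlx^{n-l}$. An element of $\cE_{O,a}$ is a differential operator of some order $d<q$. It preserves a lattice at every point, so its symbol is a global section of $T_{\mathbb P^1}^{\otimes d}$. The symbol therefore has exactly $2d$ zeros.

\begin{lemma}\label{le:symbol}
Let $\theta$ be a differential operator of order $d$, with $p^{r-1}\leq d<p^r$, that preserves $z^{b'}\cO_P$ and $z^{b'+b}\cO_P$. Let $\nu$ be the order of vanishing of its symbol at $P$, and let $\|b\|$ be the distance from $b$ to $p^r\ZZ$. Then $\nu\geq\|b\|$ or $\nu>d/3$.
\end{lemma}

\begin{proof}
After conjugation we may assume that $b'=0$. Put $\kappa=d-\nu$; we may assume that $\kappa>0$. The coefficient of $z^{n-\kappa}$ in $\theta(z^n)$ is a function
\[
\varphi(n)=\sum_{l\leq d}c_l\binom nl,\qquad c_d\neq0.
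\]
We say that such a function has degree $d$. It is $p^r$-periodic. It cannot vanish at $d+1$ consecutive integers, since $\Delta^{d+1}\varphi=0$ for the difference operator $\Delta$.

By hypothesis, $\varphi$ vanishes on $[0,\kappa)$ and on $[b,b+\kappa)$. If $\kappa\geq\|b\|$, this gives $\kappa+\|b\|$ consecutive zeros, so $\nu\geq\|b\|$.

Otherwise the two intervals are disjoint modulo $p^r$. Put $Q=p^{r-1}$, and write $d=jQ+d'$ and $\kappa=iQ+\kappa'$ with $0\leq d',\kappa'<Q$. Then $1\leq j<p$. The function $h=\Delta^{jQ}\varphi$ has degree $d'$ and is $Q$-periodic. In characteristic $p$, the operator $\Delta^Q$ is the difference operator with step $Q$. So $s\mapsto\varphi(n+sQ)$ is a polynomial on $\mathbb F_p$ of degree at most $j$, whose coefficient of $s^j$ is $h(n)/j!$. Thus $h(n)=0$ whenever the two intervals contain more than $j$ integers congruent to $n$ modulo $Q$.

Every residue modulo $Q$ occurs at least $2i$ times in the two intervals, so $j\geq2i$. There are three cases.
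\begin{itemize}
\item If $j=2i$, then $i\geq1$ and $h$ vanishes on $[0,\kappa')$. So $d'\geq\kappa'$ and $\nu\geq iQ$.
\item If $j=2i+1$, then $h$ vanishes on the intersection of two arcs of length $\kappa'$ in $\ZZ/Q$. This contains at least $\kappa'-Q/2$ consecutive residues. So $d'\geq\kappa'-Q/2$ and $\nu\geq(i+\frac12)Q$.
\item If $j\geq2i+2$, then $\nu\geq(i+1)Q$.
\end{itemize}
In each case $\nu\geq(i+1)Q/2>\kappa/2$, which means that $\nu>d/3$.
\end{proof}

Put $\rho_r=(p^r-1)/(p-1)$, and let $a_r\in[0,p^r)$ be the residue of $a$ modulo $p^r$. Let $I$ be the set of $r\in[1,e]$ such that $a_r\leq2\rho_r$ and $u_j\equiv0\pmod{p^r}$ for all $j$. For $r\in I$, define
\[
g_r=f_1^{a_r}f_2^{2\rho_r-a_r},\qquad\theta_r(g)=\partial^{[p^r-1]}(g_rg).
\]
The operator $\theta_r$ has order $p^r-1$. It is $k(x^{p^r})$-linear with image $k(x^{p^r})$, so it has rank $p^{e-r}$ over $k(x^q)$. Put $\theta_0=1$.

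\begin{proposition}\label{pr:basis}
The operators $\theta_r$, $r\in I\cup\{0\}$, form a $k$-basis of $\cE_{O,a}$.
\end{proposition}

\begin{proof}
Note that $u_j\equiv0$ implies $b_j\equiv2\rho_r$ modulo $p^r$. Let $r\in I$. For $P\neq\infty$, the operator $\theta_r$ maps $g_r^{-1}\cO_P$ into $\cO_P$. Up to powers of $z^{p^r}$, each lattice in \eqref{eq:lattices} is $\cO_P$ or $g_r^{-1}\cO_P$, so $\theta_r$ preserves it. It preserves $\cO_\infty$ because $\deg g_r=2(p^r-1)$. Hence $\theta_r\in\cE_{O,a}$. The $\theta_r$ are independent because their orders differ.

Now let $\theta\in\cE_{O,a}$ have order $d$. If $d=0$, then $\theta$ is a constant. Otherwise choose $r$ with $p^{r-1}\leq d<p^r$.

Suppose first that some $u_j$ is nonzero modulo $p^r$. We claim that $\|u_{j+1}-u_j\|\geq p^r/(p+3)$ for some $j$. If not, the representatives of least absolute value of these differences satisfy \eqref{eq:rec} over $\ZZ$. They are bounded, so they vanish. Then $(u_j)$ is constant modulo $p^r$, and \eqref{eq:rec} forces it to be zero. This proves the claim. By Lemma \ref{le:symbol}, the symbol of $\theta$ vanishes to order at least $d/(p+3)$ at each of the $2p+7$ points of $D_3$. That is more than $2d$ zeros, a contradiction.

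So all $u_j$ vanish modulo $p^r$. Let $\nu_i$ be the least order of vanishing of the symbol along $D_i$. Then $\nu_1+\nu_2\leq2d/(p-1)\leq d/3$. By Lemma \ref{le:symbol},
\[
2\rho_r=\|2\rho_r\|\leq\|a\|+\|2\rho_r-a\|\leq\nu_1+\nu_2\leq\frac{2d}{p-1}\leq2\rho_r.
\]
Equality holds throughout. Hence $d=p^r-1$ and $r\in I$, and the symbol has divisor $a_rD_1+(2\rho_r-a_r)D_2$. Subtracting a multiple of $\theta_r$ lowers the order, and we conclude by induction.
\end{proof}

\subsection{Counting summands}
For $0\leq a\leq2\rho_r$, let $\varepsilon_r(a)\in k$ be the coefficient of $x^{p^r-1}$ in $f_1^af_2^{2\rho_r-a}$. For $r\in I$, the degree of $g_r$ shows that $\theta_r(1)=\varepsilon_r(a_r)$.

\begin{lemma}\label{le:count}
The number of $a\in[0,2\rho_r]$ with $\varepsilon_r(a)\neq0$ is at most $(p-1)^r$. If $r\geq2$, it is at least $(p-1)^{r-2}$.
\end{lemma}

\begin{proof}
The number $\varepsilon_r(a)$ is the middle coefficient of $(1-y)^a(1+y)^{2\rho_r-a}$. It vanishes for odd $a$ by symmetry. Let $a=2i$ and $j=\rho_r-i$. Then von Szily's identity \cite{Ges} gives
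\[
\varepsilon_r(a)=\pm\frac{(2i)!\,(2j)!}{i!\,j!\,(i+j)!}.
\]

Let $i_s,j_s\in[0,p^s)$ be the residues of $i,j$ modulo $p^s$. By Legendre's formula, the $p$-adic valuation of this integer is
\[
\sum_{s=1}^r\Bigl(\Bigl\lfloor\frac{2i_s}{p^s}\Bigr\rfloor+\Bigl\lfloor\frac{2j_s}{p^s}\Bigr\rfloor-\Bigl\lfloor\frac{i_s+j_s}{p^s}\Bigr\rfloor\Bigr).
\]
Here $i_s+j_s$ is $\rho_s$ or $p^s+\rho_s$. So the $s$th term is $1$ if both $i_s$ and $j_s$ exceed $p^s/2$, and it is $0$ otherwise.

Put $i^*=i+(p^r-1)/2$. The $s$th term is $1$ exactly when the residue of $i^*$ modulo $p^s$ is less than $\rho_s$. Thus $\varepsilon_r(a)\neq0$ if and only if all $r$ digits of $i^*$ in base $p$ are nonzero. This gives the upper bound. For the lower bound, note that every $r$-digit number whose two leading digits are $\frac{p-1}2$ and $\frac{p+1}2$ equals $i^*$ for some $i\in[0,\rho_r]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
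\emph{Lower bound.}
Let $O$ consist of the single class $q\Omega$, for which all $u_j$ vanish. Let $0\leq a\leq2\rho_e$ satisfy $\varepsilon_e(a)\neq0$. Then $\theta_e/\varepsilon_e(a)$ is an idempotent with image $k(x^q)$. Its image in $M_{O,a}$ consists of the series whose coefficients lie in $t^aK^q$.

For $n\in\frac2{p-1}+\ZZ$ we have $\lfloor qn\rfloor=q\lfloor n\rfloor+2\rho_e$. Both $a$ and $2\rho_e-a$ lie in $[0,q)$. It follows that
\[
\bigl\lfloor\cD(qn,qa'+a)/q\bigr\rfloor=\cD(n,a'),
\]
and that the exponent $qa'+a$ is allowed in $B_{qn}$ exactly when $a'$ is allowed in $B_n$. So $t^ac^q\in B_{qn}$ if and only if $c\in B_n$. The image of the idempotent is therefore $t^aM^q\cong M$. By Lemma \ref{le:count},
\[
\Fm eMM\geq(p-1)^{e-2}\qquad(e\geq2).
\]

\emph{Upper bound.}
Fix an indecomposable torsion-free module $Y$ of rank $\ell$. Put $e_1=\lceil\log_p(2\ell)\rceil$, and let $e>e_1$. Decompose $1$ into orthogonal primitive idempotents in each $\cE_{O,a}$. By Proposition \ref{pr:summands}, each copy of $Y$ in $F^e_*M$ corresponds to one of these idempotents $\theta$, with $|O|\leq\ell$ and $\rank(\theta)\leq\ell$.

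The number of orbits with $|O|\leq\ell$ is bounded independently of $e$. Indeed, $\gamma^i$ has at most $|\det(\gamma^i-1)|$ fixed points on $\Lambda/q\Lambda$, and this determinant is nonzero for $i\geq1$.

By Proposition \ref{pr:basis}, we can write $\theta=\sum_{r\geq s}c_r\theta_r$ with $c_s\neq0$. Then
\[
\ell\geq\rank(\theta)\geq p^{e-s}-\sum_{r>s}p^{e-r}\geq p^{e-s}/2,
\]
so $s\geq e-e_1\geq1$. Orthogonal idempotents are linearly independent. Hence each pair $(O,a)$ contributes at most $e_1+1$ copies of $Y$.

We claim that $\varepsilon_s(a_s)\neq0$. For $r\geq s$ in $I$ we have
\[
g_r/g_s\in k(x^{p^s}),\qquad\partial^{[p^r-1]}=\partial^{[p^r-p^s]}\partial^{[p^s-1]}.
\]
If $\varepsilon_s(a_s)=0$, it follows that every such $\theta_r$ kills $k(x^{p^s})$. This field contains the image of $\theta$, so $\theta^2=0$, a contradiction.

By Lemma \ref{le:count}, the number of possible $a\in\ZZ/q$ is at most $\sum_{s=e-e_1}^e(p-1)^sp^{e-s}$. We conclude that $\Fm eMY=O((p-1)^e)$.

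If $X$ is a summand of $F^{e_0}_*M$, then $\Fm eXY\leq\Fm{e+e_0}MY$. So $\lambda(M)\leq p-1$, and the lower bound gives equality.
\end{proof}

\section{Questions}\label{se:questions}

The proof of Proposition \ref{pr:basis} uses $2/(p-1)\leq1/3$, and we have no example as in Theorem \ref{D} for $p\leq5$. We also do not know which numbers occur as $\lambda(M)$.

\begin{question}
Is $\lambda(M)$ always an algebraic integer?
\end{question}

The ring in Example \ref{eg:sharp} is not normal, and our method does not identify the term of order $p^{e(\delta-1)}$. For the F-signature function, the following is a question of Polstra and Tucker \cite{PT}.

\begin{question}
Let $R$ be a complete normal local domain, $X$ a torsion-free indecomposable module, and $\delta=\delta(R)$. Is there a constant $\beta$ such that
\[
\Fm eRX=s_{(0)}(X)p^{e\delta}+\beta p^{e(\delta-1)}+O(p^{e(\delta-2)})?
\]
\end{question}

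\end{document}
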